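\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\newcommand{\tpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} {\em #1. ---} }
\newcommand{\epoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\thesubsection.} {\em #1.} }
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\uu}{\mathfrak u}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Massey products of words in $\alpha$ and $1-\alpha$]{Massey products of arbitrary words in $\alpha$ and $1-\alpha$ in Galois cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which order $n$ Massey products with entries $\alpha$ and $1-\alpha$ contain $0$ for every element $\alpha\neq0,1$ of every field of characteristic other than $\ell$. The coefficients are $\Q_\ell(1)$ for any prime $\ell$, or $\Z_\ell(1)$ for $\ell\geq n$. These products are indexed by the factors of seven explicit families of words. All the others, beginning with $\langle\alpha,\alpha,\alpha,1-\alpha,1-\alpha\rangle$, are undefined for $\alpha=t$ in $\Q(t)$. The bound $\ell\geq n$ is optimal. We also find the exact set of primes for which the products studied by Wickelgren vanish.
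\end{abstract}

\maketitle

\section{Introduction}

Let $P=\mathbb P^1-\{0,1,\infty\}$, with coordinate $t$. A point $\alpha$ of $P(k)$ gives a homomorphism $\Gal(k^s/k)\to\pi_1(P_k)$, along which the Kummer classes of $t$ and $1-t$ pull back to those of $\alpha$ and $1-\alpha$. Triangular representations of $\pi_1(P_k)$ therefore produce relations in Galois cohomology, the first being the Steinberg relation $\alpha\cup(1-\alpha)=0$. We determine which Massey products extend this relation.

Fix a prime $\ell$ and an integer $n\geq3$, and let $\Lambda$ be $\Z_\ell$ or $\Q_\ell$. Let $w=w_1\cdots w_n$ be a word in the letters $x,y$. Write $\langle w\rangle_\alpha$ for the order $n$ Massey product in the continuous cohomology of $\Gal(k^s/k)$ whose $i$th entry is the class in $H^1(k,\Lambda(1))$ of $\alpha$ if $w_i=x$, and of $1-\alpha$ if $w_i=y$. Say that $w$ {\em vanishes universally over $\Lambda$} if $\langle w\rangle_\alpha$ contains $0$ for all fields $k$ of characteristic other than $\ell$ and all $\alpha$ in $P(k)$. Wickelgren proved this vanishing over $\Z_\ell$, $\ell>n$, for the word $yx^{n-2}y$ \cite{W2}, and in characteristic $0$ for the words $x^ayx^b$ \cite{W1}. One might expect it for all words. This is false, and the exact condition is as follows.

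A {\em factor} of $w$ is a string of consecutive letters. It is {\em mixed} if its first and last letters differ. Two words are {\em equivalent} if they are related by a sequence of cyclic rotations, reversals, and interchanges of $x$ and $y$. Call $w$ {\em admissible} if any two mixed factors of the same even length are equivalent.

Put $[a_0,\ldots,a_s]=x^{a_0}yx^{a_1}y\cdots yx^{a_s}$. Cutting a word between equal adjacent letters divides it into alternating {\em blocks}. Let $\{b_0,\ldots,b_s\}$ be the word which starts with $x$ and has blocks of lengths $b_0,\ldots,b_s$; for example, $\{1,2,1\}=xxyy$. The superscript $\times r$ means that an entry is repeated $r$ times.

\tpoint{Theorem}\label{main}{\em Suppose that $\Lambda=\Q_\ell$, or that $\Lambda=\Z_\ell$ and $\ell\geq n$. For a word $w$ of length $n$, the following are equivalent.
\begin{enumerate}
\item[(i)] $w$ vanishes universally over $\Lambda$.
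\item[(ii)] $\langle w\rangle_t$ is defined over $F(t)$ for some number field $F$.
\item[(iii)] $w$ is admissible.
\item[(iv)] Up to interchanging $x$ and $y$, the word $w$ is a factor of one of the following words, where $r\geq1$:
$$\begin{array}{lll}
{\rm(W1)}&[a+1,a^{\times r},a+1],&a\geq2;\\
{\rm(W2)}&[a+2,a,a+2],&a\geq2\text{ even};\\
{\rm(W3)}&[3,4,(2,4)^{\times r},3];\\
{\rm(W4)}&\{b+1,b^{\times r},b+1\},&b\geq2\text{ even};\\
{\rm(W5)}&\{b+2,b^{\times r},b+2\},&b\geq3\text{ odd};\\
{\rm(W6)}&\{1,5,3^{\times r},5,1\};\\
{\rm(W7)}&\{1,3,5^{\times r},3,1\}.
\end{array}$$
\end{enumerate}}

The proof is completed in \ref{proof_main}. Every word of length at most $4$ is admissible. In length $5$ the exceptions are $x^3y^2$, $x^2y^3$ and their reversals. Wickelgren's word $yx^ay$ is the first of the admissible words $(yx^a)^ry$. By (iv), only $O(n^2)$ of the $2^n$ words of length $n$ are admissible.

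The next theorem gives the exact range of primes in the results of \cite{W1,W2}, and shows that $\ell\geq n$ cannot be weakened to $\ell\geq n-1$ above. It is proved in \ref{small}.

\tpoint{Theorem}\label{primes}{\em Let $\Lambda=\Z_\ell$.
\begin{enumerate}
\item[(a)] $yx^{n-2}y$ vanishes universally if and only if $\ell\geq n-1$.
\item[(b)] $x^ayx^b$, with $a+b\geq2$, vanishes universally if and only if $\ell$ is odd or $a=b=1$.
\item[(c)] For every $\ell$, some admissible word of length $\ell+1$ does not vanish universally.
\end{enumerate}
In each case of failure, $\langle w\rangle_t$ is undefined over $\Q(t)$.}

The method is as follows. For reasons of weight, a defining system for $\langle w\rangle_t$ has only one possible restriction to the geometric fundamental group, up to conjugacy. The Galois action must preserve this conjugacy class. An element of degree $d$ of the Galois Lie algebra gives a function $\varphi$ on cyclic words of length $d+1$, and it preserves the class exactly when $\varphi$ is constant on the mixed factors of $w$. Admissibility forces constancy. For the converse, we evaluate $\varphi$ using formulas of Euler and Zagier for multiple zeta values. The obstruction for $x^3y^2$ is the $\ell$-adic counterpart of $\zeta(3)$.

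\epoint{Remark} The products in \cite{W2} have entries $\alpha^{-1}$ and $(1-\alpha)^{-1}$, which only changes signs, and coefficients $\prod_{\ell\in\Sigma}\Z_\ell$, which can be treated one prime at a time. That paper also treats products of $\alpha$ and $-\alpha$. For odd $\ell$ these two classes agree, and $x^n$ is a factor of $x^ny$. So Theorem \ref{primes}(b) extends their vanishing to all odd $\ell$.

\epoint{Remark} For $\ell<n$, admissibility is still necessary for universal vanishing over $\Z_\ell$. Beyond Theorem \ref{primes}, we do not determine which admissible words vanish at these primes. Our integral vanishing results reduce modulo $\ell^m$, but our negative results make no claim about finite coefficients.

\subsection{Relation with other work} The closest results are those of Wickelgren \cite{W1,W2}, to whom the use of $\pi_1(P)$ for this problem is due. Guillou \cite{Gu} treated the words of length at most $4$ in motivic cohomology, leaving aside $xxyy$ and $xyxy$. Both vanish universally over $\Z_\ell$ for $\ell\geq5$, while $xxyy$ is our example in Theorem \ref{primes}(c) for $\ell=3$. Sharifi \cite{Sh} studied products $\langle\alpha,\ldots,\alpha,\alpha'\rangle$, and the truncated group rings in \ref{small} are a form of his defining systems.

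The conjecture of Min\'a\v c and T\^an \cite{MT}, proved for number fields by Harpaz and Wittenberg \cite{HW}, asserts that a mod $\ell$ Massey product contains $0$ once it is defined. It does not say which products are defined. Undefined mod $\ell$ products whose consecutive cup products vanish appear in \cite[Example A.15]{GMT} and \cite{MS}.

The description of special derivations by cyclic words goes back to Drinfeld and Kontsevich, and $\varphi$ is a form of Goncharov's correlators \cite{Go}. The decomposition into blocks is Charlton's \cite{Ch}.

\section{The obstruction}

This section reduces Theorem \ref{main} to a problem about words. The results we import are collected in \ref{massey}, \ref{pi} and Theorem \ref{known}.

\subsection{Notation} Let $G=\Gal(\overline\Q/\Q)$, let $G_F$ be the subgroup fixing a number field $F$, and let $\chi$ be the $\ell$-adic cyclotomic character.

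Rows and columns of matrices are indexed by $0,\ldots,n$, and $E_{i,j}$ denotes an elementary matrix. For $i<j$, the entry $(i,j)$ has {\em degree} $j-i$, and we call it the entry {\em at} the factor $w_{i+1}\cdots w_j$. The entry $(0,n)$ is the {\em corner}. Let $U$ be the group of upper triangular unipotent matrices, and put $\Delta(\lambda)=\operatorname{diag}(\lambda^n,\ldots,\lambda,1)$. Conjugation by $\Delta(\lambda)$ multiplies entries of degree $d$ by $\lambda^d$. Put $B=U\cdot\Delta(\G_m)$. Let $\overline U$ and $\overline B$ be the quotients by the subgroup $\{1+cE_{0,n}\}$. Set
$$N_x=\sum_{w_i=x}E_{i-1,i},\qquad N_y=\sum_{w_i=y}E_{i-1,i},\qquad N=N_x+N_y.$$
For a word $u$, let $\epsilon(u)$ be $1$ if $u=y\cdots x$, be $-1$ if $u=x\cdots y$, and be $0$ otherwise. The matrix $[N^d,N_x]$ is homogeneous of degree $d+1$, and its entry at $u$ is $\epsilon(u)$.

\subsection{Massey products}\label{massey} We use Dwyer's description \cite{Dw}, in the twisted form of \cite[\S2]{W1}. The product of classes $z_1,\ldots,z_n$ in $H^1(\Pi,\Lambda(1))$ is defined if and only if there is a continuous homomorphism
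$$\theta:\Pi\to\overline B(\Lambda),\qquad\theta(g)=u(g)\Delta(\chi(g)),\quad u(g)\in\overline U(\Lambda),$$
such that the cocycle $u_{i-1,i}$ represents $z_i$ for each $i$. We call $\theta$ a {\em defining system}. The product contains $0$ if and only if there is such a homomorphism to $B(\Lambda)$, which we call a {\em trivialization}. The signs of the $z_i$ are immaterial, as one sees by conjugating with diagonal matrices. A trivialization for $w$ gives one for each factor of $w$, by passing to a diagonal block.

\tpoint{Lemma}\label{spread}{\em Let $F$ be a number field. Any defining system or trivialization $\theta$ of $\langle w\rangle_t$ over $F(t)$ factors through the fundamental group of $\mathcal P=\Spec\mathcal O_F[t,1/(\ell t(1-t))]$. If $\langle w\rangle_t$ contains $0$ over $\Q(t)$, then $w$ vanishes universally.}

\begin{proof}
By purity of the branch locus, it suffices to show that $\theta$ kills the inertia group $T$ at each codimension one point of $\mathcal P$. The character $\chi$ is trivial on $T$, so $\theta(T)$ is unipotent and pro-$\ell$. Hence $\theta|_T$ factors through the tame quotient $\Z_\ell(1)$. Suppose that $\theta(T)\neq1$, and let $j\geq1$ be the least degree in which it has a non-zero entry. Since $t$ and $1-t$ are units, $j\geq2$. Such an entry is a non-zero map $\Z_\ell(1)\to\Q_\ell(j)$ which is equivariant for the decomposition group. This is impossible, because the residue field is finitely generated and so $\chi$ has infinite image on that group.

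For the last assertion, pull back along the map $\Spec k\to\mathcal P$ given by $\alpha$.
\end{proof}

\subsection{The fundamental group}\label{pi} Let $\pi$ be the pro-$\ell$ fundamental group of $P_{\overline\Q}$ at the tangential base point at $\infty$ with parameter $1/t$. It is free on generators $x,y$ of inertia groups at $0,1$, chosen so that $z=(xy)^{-1}$ generates the inertia group at the base point. An element $g$ of $G$ sends $z$ to $z^{\chi(g)}$, and sends $x,y$ to conjugates of $x^{\chi(g)},y^{\chi(g)}$ \cite{I2}. For $p$ in $\pi$, let $p_x,p_y$ be the coordinates of $p$ in $\pi^{ab}=\Z_\ell(1)^2$.

On $\pi$, the Kummer classes of $t$ and $1-t$ are $p_x$ and $p_y$. On $G\subset\pi\rtimes G$, they are the classes of $1$ and $-1$. Thus, when $2$ is invertible in $\Lambda$, they are represented by $(p,g)\mapsto p_x$ and $(p,g)\mapsto p_y$.

Let $I$ be the augmentation ideal of $\Z_\ell[[\pi]]$. Put $R_m=\Z_\ell[[\pi]]/I^{m+1}$ and $R=R_n\otimes\Q_\ell$, and let $L\subset R$ be the Lie algebra spanned by $\log\pi$. Choose $\tau$ in $G$ such that $\chi(\tau)$ has infinite order, and topologically generates $\Z_\ell^*$ if $\ell$ is odd. The eigenspaces of $\tau$, with eigenvalues $\chi(\tau)^j$, grade $R$ and $L$. Let $X,Y$ be the degree one components of $\log x,\log y$. Then $R$ and $L$ are the free algebra and free Lie algebra on $X,Y$, truncated above degree $n$. The element $Z=\log z$ has degree one, so $Z=-X-Y$. Moreover,
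\begin{equation}\label{conj}
x=\Phi_0^{-1}e^X\Phi_0,\qquad y=\Phi_1^{-1}e^Y\Phi_1,\qquad xy=e^{X+Y}
\end{equation}
for some $\Phi_0,\Phi_1$ in $\exp L$. Indeed, write $\tau(x)=f^{-1}x^{\chi(\tau)}f$. The equation $\tau(\Phi_0)=\Phi_0f$ can be solved degree by degree, and then $\log(\Phi_0x\Phi_0^{-1})$ has degree one. The same applies to $y$.

Define the algebra homomorphism $\rho$ on $R$ by $\rho(X)=N_x$ and $\rho(Y)=N_y$. The entry of $\rho(v)$ at a factor $u$ is the coefficient $(v|u)$ of the monomial $u$ in $v$.

Let $\Gamma$ be the Zariski closure of the image of $G$ in $\operatorname{Aut}R$. It acts on $I/I^2$ by scalars and contains the torus $\G_m$ defining the grading. Hence $\Gamma=\exp(\uu)\rtimes\G_m$, where $\uu=\bigoplus_{0<d<n}\uu_d$ is a graded Lie algebra of derivations. In particular, $\Gamma$ is connected.

The following facts are known. They are usually stated at the base point $\overrightarrow{01}$, and we have moved them to $\infty$ by an automorphism of $P$.

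\tpoint{Theorem}\label{known}{\em
\begin{enumerate}
\item {\rm(Hain--Matsumoto \cite{HM})} The Lie algebra $\uu$ is generated by elements of odd degree at least $3$.
\item {\rm(Ihara \cite{I2}, Drinfeld \cite{Dr})} For $D$ in $\uu_d$, there is a Lie polynomial $\psi$ of degree $d$ with
$$DX=[X,\psi(Z,X)],\qquad DY=[Y,\psi(Z,Y)],\qquad DZ=0,$$
$$\psi(X,Y)+\psi(Y,X)=0,\qquad\psi(X,Y)+\psi(Y,Z)+\psi(Z,X)=0.$$
\item {\rm(Soul\'e, Ihara; see \cite{I1,HM})} For odd $d$ with $3\leq d<n$, there is $D$ in $\uu_d$ with $(\psi|x^{d-1}y)=1$.
\item {\rm(Deligne--Goncharov \cite[\S5]{DG}; see \cite[\S2]{Br})} For $\psi$ as in {\rm(2)}, there is a $\Q_\ell$-valued linear form $\mu$ on the motivic multiple zeta values of weight $d$, vanishing on products, such that for $k_1\geq2$,
$$(\psi|x^{k_1-1}y\cdots x^{k_s-1}y)=(-1)^{s-1}\mu(\zeta^{\mathfrak m}(k_s,\ldots,k_1)).$$
\end{enumerate}}

Part (4) expresses that $G$ acts through the Galois group of mixed Tate motives over $\Z$. The order of the arguments is that of \cite{Br}.

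Let $d\geq3$ be odd and let $D$ be in $\uu_d$. Define $\varphi=\varphi_D$ on words of length $d+1$ by
$$\varphi(xu)=-(\psi(Z,X)|u),\qquad\varphi(yu)=-(\psi(Z,Y)|u).$$

\tpoint{Lemma}\label{phi}{\em The function $\varphi$ is constant on equivalence classes, and
$$\varphi(yx^d)=0,\qquad\varphi(xu)-\varphi(yu)=(\psi|u).$$
For $c$ in $\Q_\ell$, we have $\rho(DX)=[cN^d,N_x]$ if and only if $\varphi(u)=c$ for all mixed factors $u$ of $w$ of length $d+1$.}

\begin{proof}
Put $A=\psi(Z,X)$ and $A'=\psi(Z,Y)$. From $DX+DY=0$ we get $XA+YA'=AX+A'Y$, which is invariance under rotation. Lie polynomials of odd degree are invariant under reversal. Together with rotation, this gives invariance of $\varphi$ under reversal. Interchanging $X$ and $Y$ fixes $Z$ and interchanges $A$ and $A'$, so it also preserves $\varphi$.

The coefficient of $X^d$ in $A'$ is $0$, and $A'-A=\psi(X,Y)$ by Theorem \ref{known}(2). This gives the two formulas. Finally, rotation invariance gives $(XA-AX|u)=\epsilon(u)\varphi(u)$, which proves the last assertion.
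\end{proof}

\tpoint{Proposition}\label{necessary}{\em Let $\theta$ be a defining system for $\langle w\rangle_t$ over $F(t)$ with coefficients in $\Q_\ell$, where $F$ is a number field.
\begin{enumerate}
\item $\theta$ factors through $\pi\rtimes G_F$, and $\theta|_\pi$ is conjugate under $\overline U(\Q_\ell)$ to the reduction $\overline\rho$ of $\rho$.
\item For odd $d\geq3$ and $D$ in $\uu_d$, the function $\varphi_D$ is constant on the mixed factors of $w$ of length $d+1$.
\end{enumerate}}

\begin{proof}
By Lemma \ref{spread}, $\theta$ factors through $\pi_1(P_F)$. The geometric subgroup has pro-$\ell$ image, so $\theta$ factors through $\pi\rtimes G_F$. Let $\tau'$ be a positive power of $\tau$ lying in $G_F$. The diagonal entries of $\theta(\tau')$ are distinct, so after conjugation we may assume that $\theta(\tau')$ is diagonal. The homomorphism $L\to\operatorname{Lie}\overline U$ induced by $\theta$ is $\tau'$-equivariant, hence graded. Its entries of degree one are prescribed by the Kummer classes, so it sends $X,Y$ to $N_x,N_y$. This proves (1).

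Consider the algebraic group of pairs $(\gamma,b)$ in $\Gamma\times\overline B$ satisfying $\overline\rho\circ\gamma=\operatorname{Ad}(b)\circ\overline\rho$ on $L$. Its projection to $\Gamma$ contains the image of $G_F$, which is Zariski dense because $\Gamma$ is connected. The projection is therefore surjective, and so is its differential. Taking homogeneous components, we obtain a matrix $S$ of degree $d$ with $\overline\rho(Dv)=[S,\overline\rho(v)]$ for all $v$ in $L$.

We may assume $d+1<n$, since otherwise there is at most one factor to consider. The corner then plays no role in degree $d+1$. Taking $v=Z$ gives $[S,N]=0$, so $S=cN^d$. Now take $v=X$ and apply Lemma \ref{phi}.
\end{proof}

\subsection{Some trivializations} For admissible words, we extend $\rho$ to $\pi\rtimes G$, first rationally and then integrally.

\tpoint{Proposition}\label{rational}{\em An admissible word vanishes universally over $\Q_\ell$.}

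\begin{proof}
Let $\mathfrak a$ be the span of those $N^d$ for which $w$ has a mixed factor of length $d+1$. It is an abelian Lie algebra, and no non-zero element of it commutes with $N_x$. So for $D$ in $\uu$ there is at most one $S(D)$ in $\mathfrak a$ such that
\begin{equation}\label{S}
\rho(Dv)=[S(D),\rho(v)]\quad\text{for all }v\in R.
\end{equation}
It is enough to check \eqref{S} on the generators $X$ and $Z$. Hence, by Lemma \ref{phi} and admissibility, $S(D)$ exists when $D$ has odd degree. If $S(D)$ and $S(D')$ exist, then $\rho([D,D']v)=[[S(D),S(D')],\rho(v)]=0$, so $S([D,D'])=0$. By Theorem \ref{known}(1), we obtain a graded Lie homomorphism $S:\uu\to\mathfrak a$, which is zero outside the odd degrees $d\geq3$.

Thus $\beta(e^D\lambda)=e^{S(D)}\Delta(\lambda)$ defines a homomorphism $\beta:\Gamma\to B$, and $\rho(\gamma v)=\beta(\gamma)\rho(v)\beta(\gamma)^{-1}$. It follows that
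\begin{equation}\label{theta}
\theta(p,g)=\rho(p)\beta(g)
\end{equation}
is a continuous homomorphism $\pi\rtimes G\to B(\Q_\ell)$. Its cocycles of degree one are $p_{w_1},\ldots,p_{w_n}$, so it is a trivialization of $\langle w\rangle_t$. Apply Lemma \ref{spread}.
\end{proof}

\tpoint{Proposition}\label{integral}{\em An admissible word of length $n\leq\ell$ vanishes universally over $\Z_\ell$.}

\begin{proof}
Since $\ell$ is odd, it suffices to conjugate \eqref{theta} into $B(\Z_\ell)$ without changing its entries of degree one.

Put $m=\min(n,\ell-1)$. The numbers $\chi(\tau)^j$ for $1\leq j\leq m$ are distinct modulo $\ell$. So $I/I^{m+1}$ is the sum of its eigenspaces, and the monomials in $X,Y$ of degree at most $m$ are a $\Z_\ell$-basis of $R_m$. For $p$ in $\pi$, the entries of $\rho(p)$ of degree at most $m$ are therefore integral.

Write the image of $g$ in $\Gamma$ as $e^D\chi(g)$, and write $S(D)=\sum c_dN^d$. The automorphism $e^D$ preserves $R_m$, and $(e^D-1)^m=0$ there. As $m<\ell$, its logarithm $D$ preserves $R_m$. A non-zero $c_d$ is, up to sign, an entry of degree $d+1$ of $\rho(DX)$, so $c_d$ is integral for $d<m$. The only other possibility is $d=n-1=\ell-1$. This is even, so then $c_d=0$. Since $S(D)^j=0$ for $3j>n$, the matrix $e^{S(D)}$ is integral. This finishes the proof when $\ell>n$.

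Suppose $\ell=n$. Only the corner of $\rho(p)$ can fail to be integral, and its class defines a homomorphism $\kappa:\pi\to\Q_\ell/\Z_\ell$. The grading gives $\kappa(\tau p)=\chi(\tau)^n\kappa(p)$, while the action on $\pi^{ab}$ gives $\kappa(\tau p)=\chi(\tau)\kappa(p)$. Since $\chi(\tau)^{\ell-1}-1$ has valuation one, $\ell\kappa=0$.

Let $C=cE_{0,n-1}+c'E_{1,n}$ with $c,c'$ in $\ell^{-1}\Z_\ell$. Conjugation by $1+C$ fixes $e^{S(D)}$. For $\lambda$ in $\Z_\ell^*$, it sends $\Delta(\lambda)$ to the integral matrix $(1+(1-\lambda^{\ell-1})C)\Delta(\lambda)$. Its only effect on $\rho(p)$ is to add $cp_{w_n}-c'p_{w_1}$ to the corner. If $w_1\neq w_n$, we can choose $c,c'$ to cancel $\kappa$.

Otherwise, say $w_1=w_n=y$; the case of $x$ is symmetric. We can cancel $\kappa$ provided that $\kappa(x)=0$. Let $J=\{i:w_i=x\}$. By \eqref{conj}, the matrix $\rho(x)-1$ has rank $|J|$. Its minor with rows $J-1$ and columns $J$ equals $1$. Adjoining row $0$ and column $n$ gives a larger minor, which must vanish. This expresses the corner as an integer polynomial in the other entries, so $\kappa(x)=0$.
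\end{proof}

\section{Admissible words}

We now show that the condition in Proposition \ref{necessary}(2) leads to the list (W1)--(W7), and that the listed words are admissible.

\subsection{Notation} For each odd $d$ with $3\leq d<n$, fix $D$ as in Theorem \ref{known}(3). This defines $\varphi$ on words of even length between $4$ and $n$.

Let $[a_1,\ldots,a_s]^\circ$ be the equivalence class of $yx^{a_1}\cdots yx^{a_s}$. When $s$ and $\sum b_i$ are even, let $\{b_1,\ldots,b_s\}^\circ$ be the class of $\{b_1,\ldots,b_s\}$. The $b_i$ are then also the block lengths of this word written on a circle. Both symbols are unchanged by rotating or reversing their entries.

\tpoint{Lemma}\label{values}{\em On words of length $d+1$, the following hold.
\begin{enumerate}
\item $\varphi[d]^\circ=0$ and $\varphi[a,b]^\circ=(-1)^{a+1}\binom{d-1}{a}$.
\item $\varphi[a,a,1]^\circ\neq\varphi[a,a+2]^\circ$ for even $a\geq2$, and $\varphi[2,4,1]^\circ\neq\varphi[4,4]^\circ$.
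\item $\varphi$ takes pairwise distinct values on the alternating class and the classes $\{p,d+1-p\}^\circ$ with $1\leq p\leq(d+1)/2$.
\end{enumerate}}

\begin{proof}
We use the relation $\varphi(xu)-\varphi(yu)=(\psi|u)$ throughout. We also use that the Lie polynomial $\psi$ annihilates the shuffle product of $x$ with any word.

(1) The part of $\psi$ of degree one in $Y$ is $(\operatorname{ad}X)^{d-1}Y$. Take $u=x^ayx^b$, and note that $a+b$ is even.

(2) Euler's formula for double zeta values of odd weight follows from the double shuffle relations \cite[Proposition 7]{Z}, so it holds motivically \cite{So}. By Theorem \ref{known}(4), it reads
$$(\psi|x^{i-1}yx^{d-i-1}y)=\tfrac12\Big(1-(-1)^i\tbinom di\Big)=:e_i,\qquad2\leq i<d.$$
Take $u=x^ayx^byx$, and shuffle $x$ with $x^ayx^by$. This gives
$$\varphi[a,b,1]^\circ-\varphi[b,a+2]^\circ=-(\psi|u)=(a+1)e_{a+2}+(b+1)e_{a+1}.$$
For $a=b$ we have $d=2a+3$, and the right side is $a+1$. For $(a,b)=(2,4)$ it is $\frac12(-3\cdot125+5\cdot85)=25$.

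(3) Write $d=2q+1$. Brown's motivic version \cite[\S4]{Br} of Zagier's formula \cite{Z} for $\zeta(2,\ldots,2,3,2,\ldots,2)$ gives, for $a+b=q-1$,
\begin{equation}\label{zagier}
(\psi|(xy)^axxy(xy)^b)=-2\tbinom{2q}{2a}+2(1-4^{-q})\tbinom{2q}{2a+1}.
\end{equation}
These numbers sum to $1$. Shuffling $x$ with $(xy)^q$ therefore gives $(\psi|(xy)^qx)=-2$.

Put $f(p)=\varphi\{p,d+1-p\}^\circ-\varphi((xy)^{q+1})$. Taking $u=(xy)^qx$ gives $f(1)=-2$. Taking for $u$ the word in \eqref{zagier} shows that $f(2a+1)-f(2a+2)$ is the right side of \eqref{zagier}. Since $f(p)=f(d+1-p)$, this determines every consecutive difference, and we find
$$f(p)=\begin{cases}-2\binom{2q}{p-1}&p\text{ odd},\\[2pt]-2(1-4^{-q})\binom{2q}{p-1}&p\text{ even}.\end{cases}$$
These values are non-zero. For $p\leq q+1$ of a fixed parity they are distinct. Finally, $f(p)/2$ is an integer exactly when $p$ is odd, because $0<\binom{2q}{p-1}<4^q$.
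\end{proof}

\tpoint{Proposition}\label{list}{\em Suppose that $\varphi$ is constant on the mixed factors of $w$ of each even length at least $4$. Then $w$ satisfies Theorem \ref{main}{\rm(iv)}.}

\begin{proof}
Say that a class {\em occurs} if it contains a mixed factor of $w$. The hypothesis and conclusion are unchanged by reversing $w$ or interchanging its letters. In a sequence indexed by $0,\ldots,s$, the entries with $0<i<s$ are called {\em interior}.

\smallskip
{\em Case 1: $w$ has three equal consecutive letters,} say $xxx$. A constant word is a factor of (W1), so we may assume that the class of $xxxy$ occurs. By Lemma \ref{values}(1), the values of $\varphi$ on $xxxy$, $xxyy$, $xyxy$ are $0,-1,2$. So none of $xxyy$, $yyxx$, $xyxy$, $yxyx$ is a factor. Reading outward from $xxx$, we find that $w=[a_0,\ldots,a_s]$ with all interior entries at least $2$. If $s=1$, then $w$ is a factor of (W1).

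Let $s\geq2$ and $M=\max a_i$. The class $[j]^\circ$ occurs for $1\leq j\leq M$. For interior $a_i$, the class $[a_i,j]^\circ$ occurs for $1\leq j\leq\max(a_{i-1},a_{i+1})$.

{\em An interior entry $a$ satisfies $M\leq a+1$ if $a$ is odd, and $M\leq a+2$ if $a$ is even.} Suppose not. Then $a$ has a neighbor at least $2$, namely an interior entry or $M$. Take $j\in\{1,2\}$ with $a+j$ even. Both $[a,j]^\circ$ and $[a+j+1]^\circ$ occur, contrary to Lemma \ref{values}(1).

{\em Adjacent interior entries $a<b$ are $2$ and $4$.} Let $e\in\{b+1,b+2\}$ be even. Both $[a,e-a]^\circ$ and $[b,e-b]^\circ$ occur. So $\binom ea=\binom eb$, and $e=a+b$. Thus $a=2$ and $b$ is even, and $b=4$ by the bound on $M$.

Suppose that all interior entries equal $a$. If $M\leq a+1$, then $w$ is a factor of (W1). Otherwise $a$ is even and an end entry is $a+2$. If $s\geq3$, both $[a,a+2]^\circ$ and $[a,a,1]^\circ$ occur, contrary to Lemma \ref{values}(2). So $s=2$, and $w$ is a factor of (W2).

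Suppose that the interior entries are not all equal. They then lie in $\{2,4\}$, we have $M=4$, and $[2,4]^\circ$ occurs. Two adjacent interior $2$'s would make $[2,2,1]^\circ$ occur, contrary to Lemma \ref{values}(2). If an interior $4$ had a neighbor $4$, then $[4,4]^\circ$ would occur. So would $[2,4,1]^\circ$, since $w$ would not be $[0,2,4,0]$ or its reversal. This again contradicts Lemma \ref{values}(2). Hence the interior entries alternate, and an end entry next to a $4$ is at most $3$. Thus $w$ is a factor of (W3).

\smallskip
{\em Case 2: $w$ has no three equal consecutive letters.} We may write $w=\{b_0,\ldots,b_s\}$ with all interior entries at least $2$. If $s\leq1$, then $w$ is a factor of (W4).

Let $s\geq2$ and $M=\max b_i$. The alternating class occurs in every even length at most $M$. For interior $b_i$, take the $i$th block together with $j$ letters from its two neighbors, at least one from each. This shows that $\{b_i,j\}^\circ$ occurs whenever $b_i+j$ is even and $2\leq j\leq b_{i-1}+b_{i+1}$.

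{\em An interior entry $b$ satisfies $M\leq b+1$ if $b$ is even, and $M\leq b+2$ if $b$ is odd.} Suppose not. As before, $b$ has a neighbor at least $2$. Take $j\in\{2,3\}$ with $b+j$ even. Then $\{b,j\}^\circ$ and the alternating class of the same length both occur, contrary to Lemma \ref{values}(3).

{\em Adjacent interior entries $b<b'$ are $3$ and $5$, and one of the two outer neighbors of the pair is $1$.} Let $e\in\{b'+2,b'+3\}$ be even. Both $\{b,e-b\}^\circ$ and $\{b',e-b'\}^\circ$ occur, so $e=b+b'$ by Lemma \ref{values}(3). Thus $b\in\{2,3\}$ and $b'\equiv b\pmod2$. The bound on $M$ leaves only $(b,b')=(3,5)$. If both outer neighbors were at least $2$, then $\{3,7\}^\circ$ and $\{5,5\}^\circ$ would both occur, which is impossible.

If the interior entries are all equal, then $w$ is a factor of (W4) or (W5). If not, they lie in $\{3,5\}$ and $M=5$. They can change only between $b_1$ and $b_2$ with $b_0=1$, or between $b_{s-2}$ and $b_{s-1}$ with $b_s=1$. Up to reversal and interchange, $w$ is therefore $\{1,b',b^{\times r},b',1\}$ or $\{1,b',b^{\times r},j\}$, where $b,b'$ are $3,5$ in some order and $j\leq5$. These are factors of (W6) or (W7).
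\end{proof}

\tpoint{Proposition}\label{check}{\em The words {\rm(W1)--(W7)}, and hence their factors, are admissible.}

\begin{proof}
For (W1)--(W3) it suffices, by reversal, to consider factors starting with $y$ and ending with $x$.

In (W1) these have class $[a^{\times i},j]^\circ$ with $1\leq j\leq a+1$, and the length determines $i$ and $j$. In (W2) they have class $[j]^\circ$, of length at most $a+3$, or $[a,j]^\circ$, of length at least $a+3$. The common length $a+3$ is odd. In (W3), those of even length have one of the classes
$$[(2,4)^{\times i},1]^\circ,\quad[(2,4)^{\times i},3]^\circ,\quad[(2,4)^{\times i},2,2]^\circ,\quad[(2,4)^{\times(i+1)}]^\circ.$$
Their lengths are $8i+2$, $8i+4$, $8i+6$ and $8i+8$.

A mixed factor of even length has an odd number of blocks, and its first and last blocks merge when it is written on a circle. In (W4) and (W5), such a factor is therefore alternating of length at most $b+1$, or has class $\{b^{\times i},j\}^\circ$ with $i$ odd, $j\geq2$ and $j\equiv b\pmod2$. If $i<r$, it meets at most one end block, so $j\leq2b+1$. It is then shorter than any class with larger $i$. Hence the length determines the class.

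Write (W6) and (W7) as $\{1,b',b^{\times r},b',1\}$. The whole word is mixed only for odd $r$, and then its length is odd. Factors avoiding both end letters lie in (W5). Those which are mixed of even length are alternating of length at most $4$, or have class $\{b^{\times i},j\}^\circ$ with $i,j$ odd and $3\leq j\leq9$. The remaining mixed factors of even length have class $\{b',b^{\times i},j\}^\circ$ with $i$ even and $j\in\{3,5\}$. There are three possibilities.
\begin{itemize}
\item If $j=b$, the class is $\{b^{\times(i+1)},b'\}^\circ$. It is the only class of the preceding shape with its length.
\item If $j=b'=3$, the length is $6$ modulo $10$, which is not so for the other types.
\item If $j=b'=5$, then $i=r$ and the length is $3r+10$. The other types have length at most $3r+8$.
\end{itemize}
So the length again determines the class.
\end{proof}

\section{Applications}

\subsection{Proof of Theorem \ref{main}}\label{proof_main} Clearly (i) implies (ii). A defining system over $\Z_\ell$ is also one over $\Q_\ell$, so (ii) implies (iv) by Propositions \ref{necessary} and \ref{list}. Proposition \ref{check} shows that (iv) implies (iii). Propositions \ref{rational} and \ref{integral} show that (iii) implies (i). \qed

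\subsection{$\pi_1$-sections} Let $k$ have characteristic other than $\ell$. Let $\Pi_k$ be the quotient of $\pi_1(P_k)$ obtained by replacing the geometric subgroup with its maximal pro-$\ell$ quotient. The vanishing condition on sections found in \cite{W2} extends to all admissible words.

\tpoint{Corollary}{\em Let $w$ be admissible of length $n\leq\ell$, and let $s$ be a continuous section of $\Pi_k\to\Gal(k^s/k)$. The Massey product obtained from $w$ by substituting the classes $s^*t$ and $s^*(1-t)$ in $H^1(k,\Z_\ell(1))$ contains $0$.}

\begin{proof}
By Proposition \ref{integral} and Lemma \ref{spread}, there is a trivialization on $\pi_1(P_k)$. It sends the geometric subgroup into the pro-$\ell$ group $U(\Z_\ell)$, so it factors through $\Pi_k$. Compose it with $s$.
\end{proof}

\subsection{Small primes}\label{small} The next two propositions prove Theorem \ref{primes}. For (b) with $\ell=2$, note that $xyx$ is the interchange of $yxy$. For (c), take $xxy$ when $\ell=2$, and the factor $x(xy)^my=\{1,2m,1\}$ of (W4) when $\ell=2m+1$.

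\tpoint{Proposition}{\em Over $\Z_\ell$, the word $yx^{n-2}y$ vanishes universally if $\ell\geq n-1$, and $x^ayx^b$ vanishes universally if $\ell$ is odd.}

\begin{proof}
In this proof we use the base point $\overrightarrow{01}$, as in \cite{W2}. Then $g(x)=x^{\chi(g)}$ and $g(y)=f_g^{-1}y^{\chi(g)}f_g$, with $f_g$ in the commutator subgroup, and both Kummer classes vanish on $G$. By Lemma \ref{spread}, it suffices to find trivializations on $\pi\rtimes G$.

For $yx^{n-2}y$ we follow Wickelgren's argument, noting that it only inverts $(n-2)!$. Define $\sigma:\pi\to U(\Z_\ell)$ by $\sigma(x)=e^{N_x}$ and $\sigma(y)=1+N_y$. The matrix $\sigma(f_g)$ is the identity on the block with indices $1,\ldots,n-1$, so it commutes with $\sigma(y)$ modulo the corner. Hence $\sigma\circ g$ and the conjugate of $\sigma$ by $\Delta(\chi(g))$ agree on $x$, and differ on $y$ only in the corner. We have $[E_{1,n},N_x]=0$ and $[E_{1,n},N_y]=-E_{0,n}$. So there is a unique $h(g)$ in $\Z_\ell$, continuous in $g$, such that $(1+h(g)E_{1,n})\Delta(\chi(g))$ conjugates $\sigma$ to $\sigma\circ g$. By uniqueness these matrices define a homomorphism on $G$, which extends $\sigma$ to a trivialization.

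For $x^ayx^b$, let $M_a=\Z_\ell[[x^{\Z_\ell}]]/(x-1)^{a+1}$, with its natural actions of $x$ and $G$. Put $V=M_a\oplus M_b^\vee(-1)$. Let $y$ act by $1+\nu$, where $\nu$ kills $M_a$ and sends a functional $\mu$ to $\mu(1)\cdot1\in M_a$. Then $g\nu g^{-1}=\chi(g)\nu$. Both $y$ and $f_g$ act through the abelian group $1+\operatorname{Hom}(M_b^\vee(-1),M_a)$, so $V$ is a $\pi\rtimes G$-module. The augmentation filtrations give $V(b+1)$ a flag with quotients $\Z_\ell(n),\ldots,\Z_\ell(0)$. On $\pi$, its cocycles of degree one are $\pm p_{w_i}$. On $G$ they are coboundaries, because $G$ acts through $\chi$ and $H^1(\Z_\ell^*,\Z_\ell(1))=0$ for odd $\ell$. Thus $V(b+1)$ gives a trivialization.
\end{proof}

\tpoint{Proposition}{\em The product $\langle w\rangle_t$ over $\Q(t)$, with coefficients in $\Z_\ell$, is undefined in each of the following cases.
\begin{enumerate}
\item $\ell=2$ and $xx$ is a factor of $w$.
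\item $w=yx^{n-2}y$ and $\ell\leq n-2$.
\item $w=x(xy)^my$ and $\ell=2m+1$.
\end{enumerate}}

\begin{proof}
In case (1), a defining system would force $t\cup t=0$. Modulo $2$, this class is the non-split quaternion algebra $(t,-1)$.

In the other cases, suppose that $\theta$ is a defining system, and lift $\theta(x),\theta(y)$ to $1+\xi,1+\eta$ in $U(\Z_\ell)$. The products $\eta(1+\xi)\eta$ and $\xi\eta$ do not depend on the corners of $\xi$ and $\eta$. By Proposition \ref{necessary}(1), they are conjugate under $U(\Q_\ell)$ to the same products formed with $\rho$.

(2) By \eqref{conj}, the matrix $\eta(1+\xi)\eta$ is conjugate to $N_y\rho(\Phi_1x\Phi_1^{-1})N_y$. This is $E_{0,n}$ times the $(1,n-1)$ entry of the middle factor. On the block with indices $1,\ldots,n-1$, the algebra $R$ acts by polynomials in $N_x$, so the middle factor is $e^{N_x}$ there. Hence $\eta(1+\xi)\eta=E_{0,n}/(n-2)!$, which is not integral.

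(3) Put $\Psi=\Phi_0\Phi_1^{-1}$. By \eqref{conj}, $\xi\eta=uN_x\rho(\Psi)N_yu'$ with $u,u'$ in $U(\Q_\ell)$. The letters $x$ and $y$ occupy the positions
$$J=\{1,2,4,\ldots,2m\},\qquad J'=\{3,5,\ldots,2m+1,2m+2\}.$$
The matrix $N_x\rho(\Psi)N_y$ is supported in rows $J-1$ and columns $J'$, and the principal minors of $u,u'$ equal $1$. So the minor of $\xi\eta$ in these rows and columns equals the minor $\delta$ of $\rho(\Psi)$ in rows $J$ and columns $J'-1$. In particular, $\delta$ lies in $\Z_\ell$.

To compute $\delta$, map $R$ to $2\times2$ matrices over $\Q_\ell[T]/(T^{n+1})$ by
$$X\mapsto\begin{pmatrix}0&T\\0&0\end{pmatrix},\qquad Y\mapsto\begin{pmatrix}0&0\\T&0\end{pmatrix}.$$
The image $(\Psi_{ij})$ of $\Psi$ has determinant $1$, since $\Psi$ lies in $\exp L$. Its four entries are the generating series of the coefficients of alternating words in $\Psi$. These are the coefficients which appear in $\delta$, and the block with rows and columns $2,4,\ldots,2m$ is the unipotent Toeplitz matrix of $\Psi_{22}$. Taking the Schur complement of this block shows that $\pm\delta$ is the coefficient of $T^{2m}$ in
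$$\Psi_{11}-\Psi_{12}\Psi_{22}^{-1}\Psi_{21}=\Psi_{22}^{-1}.$$
Taking the trace of $xy$ in \eqref{conj} gives $2+T^2\Psi_{22}^2=2\cosh T$, whence
$$\Psi_{22}\equiv\sum_{j=0}^m\frac{T^{2j}}{4^j(2j+1)!}\pmod{T^{2m+1}}.$$
For $\ell=2m+1$, the last coefficient is the only one which is not integral. So the coefficient of $T^{2m}$ in $\Psi_{22}^{-1}$ is not integral, a contradiction.
\end{proof}

\end{document}
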